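\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\beq}[1]{\begin{equation}\label{#1}}
\newcommand{\enq}{\end{equation}}
\newcommand{\qed}{\begin{flushright} \rule{2mm}{3mm} \end{flushright}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Rr}{{\bf R}}
\newcommand{\D}{{\cal D}}
\newcommand{\A}{{\cal A}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\uone}{\underline{1}}

\begin{document}

\title{Near-negative correlation and a four-point inequality for spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in the random spanning forest of any weighted graph, any two edges satisfy
$\Pr(e,f)\leq \frac{28}{27}\Pr(e)\Pr(f)$.
The conjectured constant is $1$ and the previous bound was $4/3$.
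We also show that the conjectured inequality holds with no loss when summed over the three pairings of any four vertices, and we disprove Wagner's sum-of-squares strengthening of the conjecture.
The conjecture itself remains open.
\end{abstract}

\section{Introduction}\label{section:intro}

\mn
{\em Negative correlation for forests}

Let $G=(V,E)$ be a finite graph, with parallel edges allowed and with weights $y_e>0$, and put $y^A=\prod_{e\in A}y_e$.
A {\em forest} is an acyclic $F\sub E$, and its {\em trees} are the components of $(V,F)$, isolated vertices included.
Let $Z=\sum_F y^F$ and give $F$ probability $y^F/Z$.
For $y\equiv 1$ this is the uniform spanning forest measure.
We abbreviate $\Pr(e\in F)$ to $\Pr(e)$ and $\Pr(e,f\in F)$ to $\Pr(e,f)$.
The following is due to Kahn \cite[Conjecture 10.11]{Kahn} and Winkler (see \cite{Pem,GW}); for the weighted form see \cite{SW,Wagner}.

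\begin{conj}\label{NC}
For all distinct edges $e$ and $f$, $\Pr(e,f)\leq \Pr(e)\Pr(f)$.
\end{conj}

We do not prove Conjecture \ref{NC}. Our main result is that it cannot fail by as much as four percent.

\begin{thm}\label{main}
For every weighted graph and all distinct edges $e$ and $f$,
$$\Pr(e,f)\leq \frac{28}{27}\,\Pr(e)\Pr(f).$$
\end{thm}

Section \ref{section:proof} contains a more precise version.
It shows, for instance, that for uniform forests the constant tends to $1$ as $\Pr(e)\to 0$, uniformly over all graphs.

Kahn and Neiman \cite{KN} discuss Conjecture \ref{NC} alongside Mason's log-concavity conjecture.
Mason's conjecture has since been proved \cite{ALOV,BH}, and related methods give Conjecture \ref{NC} up to a factor $2$, for the independent sets of any matroid \cite{HSW,BH}.
Leake and Li \cite{LL} lowered the factor to $4/3$ for forests, and this is the best general bound known to us.
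(For bounds in the random-cluster model see \cite{TZ}.)
No constant below $4/3$ is valid for all matroids, by a construction of Divoux and Wang reported in \cite{LL}, so Theorem \ref{main} has to use the vertices of $G$.
The conjecture is known for series-parallel graphs \cite{SW,Wagner} and, with $y\equiv1$, for small graphs \cite{GW}, complete graphs \cite{Stark,Gupta} and complete bipartite graphs \cite{CF}; see also \cite{CR}.

Our starting point is the fermionic formula for forests of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS,CSS}.
We read it as a differential operator of Lieb--Sokal type \cite{LS} applied to a determinant, in the spirit of \cite{MSS}.
This gives stability with respect to arbitrary rank-one matrices, which we use twice: directly, and then at a {\em negative} edge weight, to drive an induction.

\mn
{\em Four points}

For a partition $\pi$ of a set of vertices, let $Z(\pi)$ be the total weight of the forests whose trees induce $\pi$ on that set.
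Write $Z_{ab}=Z(a|b)$, and let $Z_{ab,cd}$ be the weight of the forests that stay acyclic when new edges $ab$ and $cd$ are added.
If $e=ab$ and $f=cd$ are edges of $G$, then
\beq{probs}
\Pr(e)=y_eZ_{ab}/Z \quad\mbox{and}\quad \Pr(e,f)=y_ey_fZ_{ab,cd}/Z .
\enq
So Conjecture \ref{NC} asks for nonnegativity of the {\em Rayleigh difference}
$$\Delta(ab,cd)=Z_{ab}Z_{cd}-Z\,Z_{ab,cd}.$$
For spanning trees the corresponding quantity is a perfect square, by Kirchhoff's theory.
The forest analogue of its square root is
$$K(ab,cd)=Z(ac|bd)-Z(ad|bc).$$

\begin{thm}\label{four}
For any four distinct vertices $a,b,c,d$ of a weighted graph,
$$\Delta(ab,cd)+\Delta(ac,bd)+\Delta(ad,bc)\ \geq\ K(ab,cd)^2+K(ac,bd)^2+K(ad,bc)^2 .$$
\end{thm}

There is no constant to spare here.
Equality holds for four leaves of a star, and, by Kirchhoff's identity, to leading order when all weights of a connected graph are scaled to infinity.
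The left side turns out to be an alternating sum over antipodal pairs of subsets of $\{a,b,c,d\}$, of the kind studied in \cite{KN}.
The proof is in Section \ref{section:four}.

\begin{cor}\label{sym}
If an automorphism of the weighted graph fixes $a$ and permutes $b,c,d$ cyclically, then $\Delta(ab,cd)\geq 0$.
\end{cor}

This is immediate, since the three differences are then equal.
It applies to disjoint edges of $K_n$ with any constant weight, and so contains the main case of \cite{Gupta}.

\mn
{\em Sums of squares}

Wagner proposed an explicit certificate for Conjecture \ref{NC} (see \cite{Erickson} and \cite[Conjecture 1.3]{CR}).
Fix distinct edges $e=ab$ and $f=cd$.
For $S\sub E\sm\{e,f\}$, let $\A(S)$ consist of those $A\sub E\sm\{e,f\}$ such that $A\cup\{e,f\}$ contains exactly one cycle and this cycle contains $S\cup\{e,f\}$.
Wagner conjectured that, for suitable signs $c(S,A)$, there is a polynomial identity
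\beq{sos}
\Delta(ab,cd)=\sum_S y^S\Big(\sum_{A\in\A(S)}c(S,A)\,y^{A\sm S}\Big)^2 .
\enq
(His signs depend on $A$ only through the cycle; we allow any dependence.)
Erickson \cite{Erickson} proved this for series-parallel graphs.
In Section \ref{section:sos} we show that it is false in general.

\begin{thm}\label{nosos}
If $e$ and $f$ are disjoint edges of $K_8$, then no choice of signs satisfies {\rm (\ref{sos})}.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{section:proof}

What we prove is the following.

\begin{thm}\label{precise}
Let $e,f$ be distinct edges with $\Pr(e,f)>0$, and let $\theta$ be the probability that $e$ and $f$ lie in the same tree, given $e,f\in F$. Then
$$\mbox{\rm (a)}\quad \frac{\Pr(e,f)}{\Pr(e)\Pr(f)}\leq 1+\frac{\theta(1-\theta)^2}{(2-\theta)^3},
\qquad
\mbox{\rm (b)}\quad \frac{y_e}{\Pr(e)}-\frac{y_e}{\Pr(e\mid f)}\leq\frac{\theta(1-\theta)}{4(2-\theta)} .$$
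\end{thm}

Theorem \ref{main} follows from (a), since the AM--GM inequality gives $\theta(1-\theta)^2\leq((2-\theta)/3)^3$.
The right side of (b) is at most $(3-2\sqrt2)/4<1/23$.
Thus for $y\equiv1$ we have $\Pr(e\mid f)\leq \Pr(e)/(1-\Pr(e)/23)$.

\medskip
Call a real polynomial {\em stable} if it is identically zero or has no zero with all variables in the open upper half-plane.
We use the following standard facts (see \cite{WagnerSurvey}).

\mn
(S1) If $A$ is real symmetric and the $A_i$ are real positive semidefinite, then $\det(A+\sum t_iA_i)$ is stable.

\mn
(S2) Stability is preserved by differentiation, by giving a variable a real value, and by the operators $1-y\,\partial_i\partial_j$ with $y\geq0$ and $i\neq j$.
(The last is a case of the Lieb--Sokal theorem \cite{LS} that $g(-\partial)f$ is stable whenever $f$ and $g$ are.)

\mn
(S3) If $\alpha+\beta s+\gamma t+\delta st$ is stable, then $\beta\gamma\geq\alpha\delta$.

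\medskip
For a forest $F$, let $\Pi_F$ be the $V\times V$ matrix whose $(u,v)$ entry is $1$ if $u$ and $v$ lie in the same tree and $0$ otherwise.
For a $V\times V$ matrix $X$ set
$$P(X)=\sum_F y^F\det(I+\Pi_FX).$$
Let $L$ be the weighted Laplacian of $G$, let $x=(x_i:i\in V)$ be variables, and put
$$\D=\prod_{g=ij\in E}(1-y_g\,\partial_i\partial_j),\qquad \partial_i=\partial/\partial x_i .$$
Loops are ignored throughout.
The next lemma is a form of the identity of \cite{CJSSS,CSS}; we include a proof.

\begin{lemma}\label{identity}
As polynomials in $y$ and $X$,
$$P(X)=\D\det(L+X+\diag(x))\big|_{x=\uone}.$$
\end{lemma}

\mn {\em Proof.}
We use induction on $|E|$, the case $E=\emptyset$ being trivial.
Take an edge $g=ij$, and let $v$ be the vertex of $G/g$ formed from $i$ and $j$.
For a $V\times V$ matrix $A$, let $A^g$ be obtained by merging rows $i,j$ into their sum and doing the same with columns $i,j$.
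With $A=L_{G\sm g}+X+\diag(x)$, the rank-one update formula gives
$$\det(L+X+\diag(x))=\det A+y_g\det A^g .$$
Now $\det A^g$ is affine in $x_i+x_j$, so $\partial_i\partial_j\det A^g=0$.
Also $\partial_i\partial_j\det A$ is the cofactor of the $(v,v)$ entry of $A^g$.
Hence
$$(1-y_g\partial_i\partial_j)(\det A+y_g\det A^g)=\det A+y_g\det(L_{G/g}+X^g+\diag(x')),$$
where $x'_v=x_i+x_j-1$ and the other coordinates are unchanged.

On the last determinant both $\partial_i$ and $\partial_j$ act as $\partial/\partial x'_v$, and the factors of $\D$ belonging to edges parallel to $g$ act as the identity.
Moreover $x=\uone$ gives $x'=\uone$.
By induction, the right side of the lemma is therefore $P_{G\sm g}(X)+y_gP_{G/g}(X^g)$.
This is $P(X)$, because $\det(I+\Pi_FX)=\det(I+\Pi_{F/g}X^g)$ when $g\in F$.\qed

For $o\in V$, let $E_{oo}$ be the matrix unit at $(o,o)$ and put $P^o(X)=\partial_tP(X+tE_{oo})$.
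This does not depend on $t$.

\begin{lemma}\label{stable}
Let $v_1,\ldots,v_k\in\Rr^V$ and $X=\sum t_iv_iv_i^T$.

\mn
{\rm (a)} $P(X)$ is stable in $t_1,\ldots,t_k$.

\mn
{\rm (b)} So is $P^o(X)$, even if the edges at $o$ are given arbitrary real weights.
\end{lemma}

\mn {\em Proof.}
Part (a) follows from Lemma \ref{identity}, (S1) and (S2).
For (b), Lemma \ref{identity} expresses $P^o(X)$ in the same way, but with row and column $o$ deleted from the matrix.
The resulting determinant does not involve $x_o$, so the factors of $\D$ belonging to edges at $o$ act as the identity.
The weights of these edges then appear only in the real symmetric matrix $L$, and (S1) and (S2) apply as before.\qed

Write $v(T)=\sum_{i\in T}v_i$ for $v\in\Rr^V$ and $T\sub V$.
Given $F$, let $\bar v$ be the vector $(v(T))_T$ indexed by the trees of $F$, so that $u^T\Pi_Fv=\langle\bar u,\bar v\rangle$.
Put
$$m(v_1,\ldots,v_k)=\sum_Fy^F\det(\langle \bar v_i,\bar v_j\rangle)_{i,j=1}^k .$$
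These numbers are the coefficients of the multiaffine polynomial in Lemma \ref{stable}(a).
Taking $k=3$, differentiating in $t_1$ and applying (S3), we find that for all $\xi,u,z\in\Rr^V$,
\beq{ray}
m(\xi)\,m(\xi,u,z)\leq m(\xi,u)\,m(\xi,z).
\enq

The other ingredient is an inequality for three vertices.

\begin{lemma}\label{three}
Let $a,b,o$ be distinct vertices, and set
\beq{npqrw}
n=Z(a|b|o),\quad p=Z(ao|b),\quad q=Z(bo|a),\quad r=Z(ab|o),\quad w=Z(abo).
\enq
Then $nw\geq pq+pr+qr$.
\end{lemma}

\mn {\em Proof.}
Let $Q=nw-pq-pr-qr$. We use induction on $|E|$.

Suppose first that $o$ has no neighbor outside $\{a,b\}$.
Let $y_a,y_b\geq0$ be the total weights of the edges from $o$ to $a$ and to $b$.
Then $p=y_an$, $q=y_bn$ and $w=(y_a+y_b)r+y_ay_bn$, so $Q=0$.

Otherwise let $g$ join $o$ to a vertex outside $\{a,b,o\}$, and regard its weight as a real variable $h$.
Each quantity in (\ref{npqrw}) is affine in $h$.
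Its constant term is the corresponding quantity for $G\sm g$, and its slope is that for $G/g$.
By induction, $Q(h)$ is a polynomial of degree at most $2$ with $Q(0)\geq0$ and with nonnegative coefficient of $h^2$.
In particular it is convex.

The constant term and the slope of $n(h)$ are both positive (consider the empty forest), so $n(h_0)=0$ for some $h_0<0$.
We claim that $Q(h_0)\leq0$.
Given this, $Q$ is nondecreasing on $[0,\infty)$ by convexity, and the lemma follows.

Let $X$ be supported on $\{a,b\}\times\{a,b\}$, and regard it as a $2\times2$ matrix.
Expanding $\det(I+\Pi_F(X+tE_{oo}))$ in minors gives
$$P^o(X)=Z+{\rm tr}(NX)+n\det X,\qquad
N=\begin{pmatrix} n+q+r& r\\ r& n+p+r\end{pmatrix}.$$
At $h=h_0$ the term $n\det X$ vanishes.
Lemma \ref{stable}(b) then says that $Z+s\,u^TNu+t\,v^TNv$ is stable for all $u,v\in\Rr^2$.
By (S3), $(u^TNu)(v^TNv)\geq0$, so $N$ is semidefinite.
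Thus at $h_0$ we have $0\leq\det N=pq+pr+qr=-Q(h_0)$, as claimed.\qed

\mn {\em Proof of Theorem \ref{precise}.}
Write $\chi_v$ for the indicator vector of a vertex $v$.
The edges $e$ and $f$ are not parallel, since $\Pr(e,f)>0$.
If they share an end, say $e=ab$ and $f=ac$, then $\theta=1$.
In this case (\ref{ray}) with $(\xi,u,z)=(\chi_a,\chi_b,\chi_c)$ reads $Z\,Z(a|b|c)\leq Z_{ab}Z_{ac}$, which by (\ref{probs}) gives both assertions.
So let $e=ab$ and $f=cd$ with $a,b,c,d$ distinct.

Form $G'$ from $G$ by identifying $c$ and $d$ to a vertex $o$.
The forests of $G'$ are the forests of $G$ that separate $c$ from $d$.
Let $n,p,q,r,w$ be the quantities (\ref{npqrw}) for $G'$, and put $t=p+q$. Then
\beq{dict}
Z_{cd}=n+t+r+w,\qquad Z_{ab,cd}=n+t,\qquad \theta=\frac{t}{n+t}.
\enq

We apply (\ref{ray}) in $G$ with
$$\xi=\alpha\chi_a+\beta\chi_b,\qquad u=\chi_a-\chi_b,\qquad z=\chi_c-\chi_d,$$
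where $\alpha+\beta=1$. Put $\sigma=\alpha^2+\beta^2$.
Distinguishing forests according to whether they join $a$ and $b$, we get
$$m(\xi)=Z-Z_{ab}+\sigma Z_{ab},\qquad m(\xi,u)=Z_{ab}.$$
Only forests separating $c$ from $d$ contribute to $m(\xi,z)$ and $m(\xi,u,z)$.
The table lists their Gram determinants, with $T_v$ denoting the tree containing $v$.
$$
\begin{array}{l|c|c|c}
\mbox{position of $c$ and $d$} & \mbox{counted by} & (\xi,z) & (\xi,u,z)\\ \hline
T_a=T_b,\ \mbox{containing neither} & r & 2 & 0\\
T_a=T_b,\ \mbox{containing one} & w & 1 & 0\\
T_a\neq T_b,\ \mbox{each containing one} & w & 2\sigma-(\alpha-\beta)^2=1 & 0\\
T_a\neq T_b,\ \mbox{only $T_a$ containing one} & p & 2\sigma-\alpha^2 & 1\\
T_a\neq T_b,\ \mbox{only $T_b$ containing one} & q & 2\sigma-\beta^2 & 1\\
T_a\neq T_b,\ \mbox{both containing neither} & n & 2\sigma & 2
\end{array}
$$
Therefore
$$m(\xi,u,z)=2n+t,\qquad m(\xi,z)=2r+w+\sigma(2n+t)+\beta^2p+\alpha^2q.$$
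The terms involving $\sigma$ cancel in (\ref{ray}), leaving
\beq{key}
\frac{Z}{Z_{ab}}\leq 1+\frac{2r+w+\beta^2p+\alpha^2q}{2n+t}.
\enq

If $t>0$, choose $(\alpha,\beta)=(p/t,q/t)$, so that $\beta^2p+\alpha^2q=pq/t$.
If $t=0$, choose them arbitrarily and read $pq/t$ as $0$ in what follows.
Subtracting $Z_{cd}/Z_{ab,cd}=1+(r+w)/(n+t)$ from (\ref{key}) and then using Lemma \ref{three} for $G'$, we obtain
\beq{gap}
\frac{Z}{Z_{ab}}-\frac{Z_{cd}}{Z_{ab,cd}}
\ \leq\ \frac{rt-nw+(n+t)pq/t}{(2n+t)(n+t)}
\ \leq\ \frac{n\,pq/t}{(2n+t)(n+t)} .
\enq
By (\ref{probs}), the left side of (\ref{gap}) is the left side of (b).
Since $pq/t\leq t/4$, (b) follows from (\ref{dict}).

For (a), multiply (\ref{gap}) by $Z_{ab,cd}/Z_{cd}$.
Lemma \ref{three} gives $Z_{cd}\geq n+t+pq/n$, so
$$\frac{\Pr(e,f)}{\Pr(e)\Pr(f)}-1\ \leq\ \frac{n^2\,pq/t}{(2n+t)(n^2+nt+pq)}\ \leq\ \frac{n^2t}{(2n+t)^3}.$$
The second step holds because the middle expression increases with $pq$, which is at most $t^2/4$.
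By (\ref{dict}), the last fraction equals $\theta(1-\theta)^2/(2-\theta)^3$.\qed

\section{Proof of Theorem \ref{four}}\label{section:four}

The idea is to compare two independent forests.
For $U\sub V$, let $\Pi_F^U$ be the $U\times U$ submatrix of $\Pi_F$.

\begin{lemma}\label{even}
Let $|U|=2k$, and let $s$ be a $U\times U$ diagonal matrix with diagonal entries $s_u=\pm1$. Then
$$(-1)^k\sum_{F,F'}y^Fy^{F'}\det(\Pi_F^U-s\,\Pi_{F'}^U\,s)\geq0 .$$
\end{lemma}

\mn {\em Proof.}
Let
$$\varphi(t)=\sum_{F,F'}y^Fy^{F'}\det(tI+\Pi_F^U-s\,\Pi_{F'}^U\,s).$$
Conjugating by $s$ and exchanging $F$ with $F'$ shows that $\varphi$ is even.
It has degree $2k$ and positive leading coefficient.
So the lemma will follow once we know that its roots are real, since they then come in pairs $\pm\rho$.

Put $H=L+\diag(x)$.
Comparing the coefficients of the (linearly independent) minors of $X$ in Lemma \ref{identity} gives, for $S,T\sub V$ with $|S|=|T|$,
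\beq{minors}
\D\big[\det H\cdot\det (H^{-1})_{S,T}\big]\Big|_{x=\uone}=\sum_Fy^F\det(\Pi_F)_{S,T}.
\enq
Let $H'$ and $\D'$ be copies of $H$ and $\D$ in new variables $x'$, let $J$ be the $V\times U$ inclusion matrix, and set
$$M=\begin{pmatrix} tI & J^T & sJ^T\\ J & -H & 0\\ Js & 0 & H'\end{pmatrix}.$$
Taking a Schur complement,
$$\det M=(-1)^{|V|}\det H\,\det H'\,\det\big(tI+J^TH^{-1}J-sJ^TH'^{-1}Js\big).$$
The last determinant is a bilinear function of the minors of $H^{-1}$ and the minors of $H'^{-1}$.
So (\ref{minors}) gives
$$\D\D'\det M\big|_{x=x'=\uone}=(-1)^{|V|}\varphi(t).$$
By (S1), $\det M$ is stable in the variables $t$, $-x_i$ and $x'_i$.
The operator $\D$ is unchanged when $x$ is replaced by $-x$.
Hence (S2) shows that $\varphi$ is stable, that is, real-rooted.\qed

\mn {\em Proof of Theorem \ref{four}.}
Take $U=\{a,b,c,d\}$, identified with $\{1,2,3,4\}$.
For $S,T\sub U$ of equal size, let $m_{S,T}$ be the right side of (\ref{minors}).
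Then $Z_S:=m_{S,S}$ is the weight of the forests in which the vertices of $S$ lie in distinct trees; in particular $Z_S=Z$ if $|S|\leq1$.
Also $m_{\{a,b\},\{c,d\}}=K(ab,cd)$, and likewise for the other two pairings.

Write $\bar S=U\sm S$.
By the Laplace expansion of the determinant of a sum, Lemma \ref{even} says that
$$\sum_{S,T}(-1)^{|S|}(-1)^{\sum_{i\in S}i+\sum_{j\in T}j}\ m_{S,T}\,m_{\bar S,\bar T}\prod_{u\in S\triangle T}s_u\ \geq\ 0 .$$
Average this over the eight choices of $s$ with $s_as_bs_cs_d=-1$.
The average of $\prod_{u\in A}s_u$ is $1$ if $A=\emptyset$, is $-1$ if $A=U$, and is $0$ otherwise.
Only the terms with $T=S$ or $T=\bar S$ survive, and we get
\beq{antipodal}
\frac12\sum_{S\sub U}(-1)^{|S|}Z_SZ_{\bar S}\ \geq\ K(ab,cd)^2+K(ac,bd)^2+K(ad,bc)^2 .
\enq

It remains to observe that
$$Z_{ab,cd}+Z_{ac,bd}+Z_{ad,bc}=\sum_{|S|=3}Z_S-Z_U .$$
Indeed, a forest is counted three times on each side if it splits $U$ into four parts, twice if it splits $U$ into three parts, and not at all otherwise.
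So the left side of (\ref{antipodal}) is $\Delta(ab,cd)+\Delta(ac,bd)+\Delta(ad,bc)$.\qed

\section{Wagner's conjecture}\label{section:sos}

Here we prove Theorem \ref{nosos}.
We show that (\ref{sos}) forces a change of sign under a local move on cycles, and then find an odd closed sequence of such moves.
For a cycle $C$ containing $S\cup\{e,f\}$, write $c(S,C)$ for $c(S,C\sm\{e,f\})$.

Let $O$ and $B$ be vertex-disjoint paths, each with at least one edge, with ends $u_1,u_2$ and $v_1,v_2$ respectively.
Suppose that $e\in O$ and that
$$\alpha=u_1v_1,\qquad\beta=u_1v_2,\qquad\gamma=u_2v_1,\qquad\delta=u_2v_2$$
are edges of $G$. (We use the same letters for their weights.)
Say that the cycles $C=O\cup B\cup\{\alpha,\delta\}$ and $C'=O\cup B\cup\{\beta,\gamma\}$ differ by {\em reversing} $B$.

\begin{lemma}\label{flip}
Assume {\rm (\ref{sos})}, with $f\in O\cup B$ and $S\sub(O\cup B)\sm\{e,f\}$.
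If $S\cup\{f\}$ meets $B$, then $c(S,C)=-c(S,C')$.
\end{lemma}

\mn {\em Proof.}
Setting all other weights to zero, we may assume that $G=C\cup C'$.
Write $\Delta_G$ for the left side of (\ref{sos}).
If $g\notin\{e,f\}$ is in series with $e$, and the forest polynomial of $G/g$ is $R+y_eR'$, then that of $G$ is $(1+y_g)R+y_e(R+y_gR')$.
Since $\Delta_G=\partial_eZ\,\partial_fZ-Z\,\partial_e\partial_fZ$, with derivatives taken in $y_e$ and $y_f$, it follows that
\beq{series}
\Delta_G=y_g(1+y_g)\,\Delta_{G/g}.
\enq
The same holds if $g$ is in series with $f$.

\mn {\em Case 1: $f\in B$.}
By (\ref{series}), $\Delta_G$ is $\prod y_g(1+y_g)$, taken over $g\in(O\cup B)\sm\{e,f\}$, times
$$(1+\alpha+\gamma)(1+\beta+\delta)(1+\alpha+\beta)(1+\gamma+\delta)-Z_0\,(1+\alpha+\beta+\gamma+\delta),$$
where $Z_0$ is the forest polynomial of the $4$-cycle $\{\alpha,\beta,\gamma,\delta\}$.
The coefficient of $\alpha\beta\gamma\delta$ in this last expression is $2-4=-2$.
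The only cycles through both $e$ and $f$ are $C$ and $C'$, and both are spanning.
Consider the monomial $\alpha\beta\gamma\delta\,y^S(y^D)^2$, where $D=(O\cup B)\sm(S\cup\{e,f\})$.
Comparing its coefficients in (\ref{sos}) gives $-2=2c(S,C)c(S,C')$.

\mn {\em Case 2: $f\in O$.}
Let $N$ be the graph formed by $B\cup\{\alpha,\beta,\gamma,\delta\}$.
Let $Z_N$ be its forest polynomial, and $W$ the weight of its forests that join $u_1$ and $u_2$.
By (\ref{series}),
$$\Delta_G=Z_NW\prod_{g\in O\sm\{e,f\}}y_g(1+y_g).$$
In (\ref{sos}), extract the terms in which $y_g$ has degree $1$ for $g\in S\cap O$ and degree $2$ for the other $g\in O\sm\{e,f\}$. This gives
\beq{bridge}
Z_NW=\sum_Ty^T\Big(\sum_Fc_T(F)\,y^{F\sm T}\Big)^2 .
\enq
Here $F$ runs over the forests of $N$ having a $u_1u_2$-path that contains $T$, and $c_T(F)$ is the sign $c((S\cap O)\cup T,\,F\cup(O\sm\{e,f\}))$.

We first exhibit one solution of (\ref{bridge}).
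The four $u_1u_2$-paths in $N$ are
$$\Gamma_1=\alpha\gamma,\qquad\Gamma_2=\beta\delta,\qquad\Gamma_3=\alpha B\delta,\qquad\Gamma_4=\beta B\gamma.$$
Put $c^*_T(j)=-1$ if $j=4$ and $\emptyset\neq T\sub B$, and $c^*_T(j)=1$ otherwise.
With $\lambda=y^B$ and $\mu=\prod_{g\in B}(1+y_g)-\lambda$, the forests containing these four paths have total weights
$$w_1=\alpha\gamma(\mu(1+\beta+\delta)+\lambda),\quad w_2=\beta\delta(\mu(1+\alpha+\gamma)+\lambda),\quad w_3=\lambda\alpha\delta,\quad w_4=\lambda\beta\gamma .$$
Thus $W=\sum w_j$, while
$$Z_N-W=\mu(1+\alpha+\gamma)(1+\beta+\delta)+\lambda(1+\alpha+\beta+\gamma+\delta).$$
Direct substitution shows that $Z_N-W$ equals each of
$$\frac{w_1+w_3}{\alpha}+\frac{w_1+w_4}{\gamma}+\frac{w_1}{\alpha\gamma}$$
and
$$\frac{w_1+w_3}{\alpha}+\frac{w_2+w_3}{\delta}+\frac{w_3}{\alpha\delta}
+\frac{\mu}{\lambda}\Big(w_3-w_4+\frac{w_3}{\alpha}+\frac{w_3}{\delta}+\frac{w_3}{\alpha\delta}\Big).$$
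Since $\sum_{\emptyset\neq T\sub B}1/y^T=\mu/\lambda$, these are the cases $i=1$ and $i=3$ of
$$Z_N=\sum_{T\sub\Gamma_i}\frac{c^*_T(i)}{y^T}\sum_{j:\,T\sub\Gamma_j}c^*_T(j)\,w_j .$$
The cases $i=2,4$ follow by exchanging $v_1$ and $v_2$.
Multiplying by $w_i$ and summing over $i$, we see that (\ref{bridge}) holds when each forest containing $\Gamma_j$ is given the sign $c^*_T(j)$.

Now set one of $\alpha,\beta,\gamma,\delta$ to zero, keeping the other weights positive.
This destroys $\Gamma_3$ or $\Gamma_4$, so for each $T$ the surviving signs $c^*_T$ all agree.
Compare the two versions of (\ref{bridge}).
By the triangle inequality, the surviving signs $c_T(F)$ must also agree for each $T$.
That is, $c_T(F)=c_T(F')$ whenever $F$ and $F'$ omit a common edge of $\{\alpha,\beta,\gamma,\delta\}$.

Every forest omits one of these four edges.
If $T=\emptyset$, then every $F$ has the sign of $\Gamma_1$ or of $\Gamma_2$, and $\Gamma_3$ has the sign of both.
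If $T$ contains one of the four edges, say $\alpha$, then there are two possibilities.
Either $T\sub\Gamma_1$ and every relevant $F$ has the sign of $\Gamma_1$, or there is at most one relevant $F$.
So in all these cases the $T$-terms of the two versions of (\ref{bridge}) coincide. What is left is
$$\sum_{\emptyset\neq T\sub B}y^T(y^{B\sm T})^2\Big[\big(c_T(\Gamma_3)\alpha\delta+c_T(\Gamma_4)\beta\gamma\big)^2-(\alpha\delta-\beta\gamma)^2\Big]=0 .$$
Each bracket is nonnegative, so $c_T(\Gamma_3)=-c_T(\Gamma_4)$ for all nonempty $T\sub B$.
Taking $T=S\cap B$ completes the proof.\qed

\mn {\em Proof of Theorem \ref{nosos}.}
Extend $\{e,f\}$ to a perfect matching $\{e,f,g,h\}$ of $K_8$, fix an orientation of each of these four edges, and let $S=\{g,h\}$.
A Hamilton cycle containing the matching is determined by listing $f,g,h$ in the order in which they follow $e$, with a bar on those traversed backwards.
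Reversing a block of consecutive letters, and toggling their bars, is a move to which Lemma \ref{flip} applies.
So (\ref{sos}) would make $c(S,\cdot)$ change sign at each step of
$$fgh\ \to\ f\bar h\bar g\ \to\ fh\bar g\ \to\ fhg\ \to\ \bar fhg\ \to\ \bar g\bar hf\ \to\ \bar g\bar fh\ \to\ fgh .$$
This is impossible, since there are seven steps.\qed

\begin{thebibliography}{99}

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, {\em Proc. Amer. Math. Soc.} {\bf 152} (2024), 1969--1981.

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, {\em Ann. of Math.} {\bf 192} (2020), 821--891.

\bibitem{CF} Y. Cao and H. Fu, Negative edge correlation in complete bipartite graphs, arXiv:2610.36749.

\bibitem{CJSSS} S. Caracciolo, J.L. Jacobsen, H. Saleur, A.D. Sokal and A. Sportiello, Fermionic field theory for trees and forests, {\em Phys. Rev. Lett.} {\bf 93} (2004), 080601.

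\bibitem{CSS} S. Caracciolo, A.D. Sokal and A. Sportiello, Grassmann integral representation for spanning hyperforests, {\em J. Phys. A} {\bf 40} (2007).

\bibitem{CR} R.A. \c{C}i\c{c}eksiz and M. Ravichandran, Negative correlations for forests and the $q<1$ random cluster model, arXiv:2610.00549.

\bibitem{Erickson} A. Erickson, Sums of squares and negative correlation for spanning forests of series parallel graphs, {\em Australas. J. Combin.} {\bf 52} (2012).

\bibitem{GW} G.R. Grimmett and S.N. Winkler, Negative association in uniform forests and connected graphs, {\em Random Structures \& Algorithms} {\bf 24} (2004), 444--460.

\bibitem{Gupta} A. Gupta, Edges of the uniform random forest of $K_n$ are pairwise negatively correlated for every $n$, arXiv:2609.26134.

\bibitem{HSW} J. Huh, B. Schr\"oter and B. Wang, Correlation bounds for fields and matroids, {\em J. Eur. Math. Soc.} {\bf 24} (2022).

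\bibitem{Kahn} J. Kahn, A normal law for matchings, {\em Combinatorica} {\bf 20} (2000), 339--391.

\bibitem{KN} J. Kahn and M. Neiman, A strong log-concavity property for measures on Boolean algebras, arXiv preprint, 2009.

\bibitem{LL} J. Leake and A. Li, Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model, arXiv:2611.05228.

\bibitem{LS} E.H. Lieb and A.D. Sokal, A general Lee--Yang theorem for one-component and multicomponent ferromagnets, {\em Comm. Math. Phys.} {\bf 80} (1981), 153--179.

\bibitem{MSS} A.W. Marcus, D.A. Spielman and N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem, {\em Ann. of Math.} {\bf 182} (2015), 327--350.

\bibitem{Pem} R. Pemantle, Towards a theory of negative dependence, {\em J. Math. Phys.} {\bf 41} (2000), 1371--1390.

\bibitem{SW} C. Semple and D. Welsh, Negative correlation in graphs and matroids, {\em Combin. Probab. Comput.} {\bf 17} (2008), 423--435.

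\bibitem{Stark} D. Stark, The edge correlation of random forests, {\em Ann. Comb.} {\bf 15} (2011).

\bibitem{TZ} P. Tang and Z. Zhang, Pairwise correlation bounds for the random-cluster model with cluster weight at most one, arXiv:2611.11993.

\bibitem{Wagner} D.G. Wagner, Negatively correlated random variables and Mason's conjecture for independent sets in matroids, {\em Ann. Comb.} {\bf 12} (2008), 211--239.

\bibitem{WagnerSurvey} D.G. Wagner, Multivariate stable polynomials: theory and applications, {\em Bull. Amer. Math. Soc.} {\bf 48} (2011), 53--84.

\end{thebibliography}

\end{document}
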